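\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Example}{Example}
\newtheorem{Remark}{Remark}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\rk}{\operatorname{rk}}

\begin{document}

\title{The Size of BEC-Optimal Parity-Check Matrices\\ of Linear Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A parity-check matrix of a binary linear code is BEC-optimal if it has as few stopping sets as possible and, subject to this, as few rows as possible. With such a matrix, the iterative decoder on the binary erasure channel (BEC) recovers every bit that any decoder can recover. BEC-optimal matrices of polynomial size are known for the Simplex, Hamming, first order Reed-Muller and extended Hamming codes. In this paper, we prove that for every binary $[n,k,d]$ linear code such a matrix has $2^{\Omega(kd/(n\log^2(2n/d)))}$ non-zero entries. The bound makes no assumption on the dual code, and it remains true when hidden variables are allowed. Its exponent is best possible up to the logarithmic factor. In particular, every asymptotically good family of codes, including every good family of low-density parity-check codes, needs $2^{\Theta(n)}$ rows. We also prove the lower bound $2^{\Omega((kd/(n\log^4 n))^{1/3})}$ for optimal iterative decoding on arbitrary factor graphs, with nonlinear constraints over any alphabets, by proving it for monotone circuits.
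\end{abstract}

\section{Introduction}

On the binary erasure channel (BEC), the outcome of iterative decoding is governed by the \emph{stopping sets} of the parity-check matrix in use \cite{dptru}. Redundant rows remove stopping sets, and with enough of them the iterative decoder recovers as much as Gaussian elimination does. The basic question is how large the matrix must then be.

Let $C$ be a binary $[n,k,d]$ linear code, and let $H$ be a parity-check matrix of $C$, possibly with dependent rows. A set of positions is a stopping set of $H$ if no row has exactly one $1$ on it. Write $T^{(H)}(x)=\sum_i T_i(H)x^i$, where $T_i(H)$ counts the stopping sets of size $i$. These numbers are smallest for the matrix $H^*$ of all non-zero dual codewords, whose enumerator is denoted by $T^*(x)$. Jiang, Xia and Fu \cite{jxf} call $H$ \emph{BEC-optimal} if it has the fewest rows among the matrices with $T^{(H)}(x)=T^*(x)$. They found these matrices for the Simplex, Hamming, first order Reed-Muller and extended Hamming codes, and in each case the size is polynomial in $n$. They proposed to find them also for low-density parity-check (LDPC) codes and other well known codes.

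B\'erczi, Boros and Makino \cite{bbm} showed, in the language of Horn functions, that the chordless circuits give the unique smallest representation of this kind for a binary matroid. This identifies the rows, but does not say how many there are. The general constructions of Hollmann and Tolhuizen \cite{ht} and of Weber and Abdel-Ghaffar \cite{wa} have exponential size. Schwartz and Vardy \cite{sv} proved an exponential lower bound when both $C$ and $C^\perp$ are asymptotically good. Their argument needs every parity check to be heavy, so it does not apply to LDPC codes. For random regular LDPC codes, Zhu \cite{zhu} recently showed that rows of at least logarithmic weight are needed.

One may also add hidden variables to the decoder. On a graph without cycles iterative decoding is optimal, but a trellis needs $2^{k(d-1)/n}$ states \cite{lv}, and a similar bound holds for trees up to a logarithmic factor in the exponent \cite{kashyap}. These bounds do not cover graphs with cycles. For such graphs, lower bounds follow from monotone circuit complexity \cite{bknw,gk}. They are known for particular linear systems \cite{gkrs}, and for codes whose distance and dual distance are both large \cite{cfmsy}.

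In this paper, we give lower bounds for all binary linear codes in terms of $n$, $k$ and $d$ alone. If the iterative decoder recovers every recoverable bit, then the matrix, with or without hidden variables, has at least
\begin{equation}\label{main}
\frac19\cdot 2^{\,c\,kd/(n\log^2(2n/d))}
\end{equation}
non-zero entries, where $c>0$ is an absolute constant. On the other hand, there are codes for which $4n\cdot2^{20kd/n}$ entries suffice. So the quantity $kd/n$, which controls trellis complexity, also controls optimal iterative decoding on graphs with cycles. The four families of \cite{jxf} have $kd/n=O(\log n)$, and by (\ref{main}) polynomial size is possible only if $kd/n=O(\log^3n)$. For every asymptotically good family the BEC-optimal matrices have $2^{\Theta(n)}$ rows. We further show that nonlinear constraints and larger alphabets cannot bring the size below $2^{\Omega((kd/(n\log^4n))^{1/3})}$.

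Both bounds come from one observation. By keeping some positions always received and others always erased, we find inside $C$ a code of rate close to $1$ in which small sets of positions are nearly independent. These two properties together replace the assumption of a large dual distance.

The paper is organized in the following way. Section 2 contains definitions and the known results that we use. In Section 3 we construct the high rate code. In Section 4 we prove (\ref{main}), show that it is nearly tight, and apply it to several families of codes. Section 5 treats arbitrary factor graphs, and Section 6 concludes.

\section{Preliminaries}

Throughout, $C$ is a binary $[n,k,d]$ linear code with $0<k<n$, logarithms are to base $2$, and $[n]=\{1,\ldots,n\}$. We identify a binary vector with its support. The \emph{generalized Hamming weight} $d_v$ is the smallest support size of a $v$-dimensional subcode of $C$ \cite{wei}. Thus $d=d_1\le d_v\le n$ for $1\le v\le k$.

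\subsection{Iterative Decoding with Hidden Variables}

Let $G$ be a generator matrix of $C$ with columns $g_1,\ldots,g_n\in\F^k$. A position $z$ is \emph{determined} by a set $S\subseteq[n]$ if $g_z$ lies in the span of $\{g_i:i\in S\}$. Equivalently, every codeword that vanishes on $S$ vanishes at $z$. If $S$ is the set of received positions, these are exactly the bits that can be recovered.

A \emph{generalized parity-check matrix} of $C$ is a binary matrix $H$ with at least $n$ columns such that the projection of $\ker H$ onto the first $n$ coordinates is $C$. The other coordinates are \emph{hidden variables}, and they are always erased. The \emph{size} $|H|$ is the number of non-zero entries. The iterative decoder repeatedly finds a row with exactly one unknown variable and solves for it. We call $H$ \emph{complete} if, for every received set $S\subseteq[n]$, the decoder recovers all positions determined by $S$. It need not recover the hidden variables.

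\begin{Lemma}\label{complete}
A parity-check matrix $H$ without hidden variables is complete if and only if $T^{(H)}(x)=T^*(x)$. In particular, every BEC-optimal matrix is complete.
\end{Lemma}
\begin{proof}
An erased position $z$ is determined if and only if some dual codeword meets the erased set exactly in $\{z\}$. So the decoder of $H^*$ recovers exactly the determined positions. The decoder of any parity-check matrix leaves the largest stopping set inside the erased set. Hence $H$ is complete if and only if $H$ and $H^*$ have the same stopping sets. Since the stopping sets of $H^*$ are among those of $H$, this is equivalent to equality of the enumerators.
\end{proof}

\subsection{Combinatorial Tools}

If $0<x\le m$ are real numbers and $0\le\rho\le m$ is an integer, then
\begin{equation}\label{binom}
\sum_{i\le x}\binom{\rho}{i}\le\Big(\frac mx\Big)^x\Big(1+\frac xm\Big)^\rho\le\Big(\frac{em}{x}\Big)^x .
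\end{equation}
The next lemma is the base packing theorem of Edmonds.

\begin{Lemma}[\cite{edmonds}]\label{packing}
Let $(a_i)_{i\in U}$ be a finite family of vectors with rank function $\rk$, and let $K$ be a positive integer. If $|U\setminus U'|\ge K(\rk U-\rk U')$ for all $U'\subseteq U$, then $U$ contains $K$ pairwise disjoint bases.
\end{Lemma}

The following two lemmas are used only in Section 5. Both hold with a suitable absolute constant $B\ge1$. The first is the robust sunflower lemma of Alweiss, Lovett, Wu and Zhang \cite{alwz}, with the bound of \cite[Theorem 3]{bcw}; see also \cite{ckr}.

\begin{Lemma}\label{sunflower}
Let $1\le l\le m$, $0<\varepsilon\le1/2$ and $\lambda\ge B\log(m/\varepsilon)$. Let $\mathcal A$ be a family of more than $\lambda^l$ subsets of size $l$ of a finite ground set. Then there is a set $Q$ with $|Q|<l$ such that, with probability at least $1-\varepsilon$, a uniformly random subset of the ground set contains $A\setminus Q$ for some $A\in\mathcal A$ with $A\supset Q$.
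\end{Lemma}

\begin{Lemma}[Bazzi \cite{bazzi}]\label{bazzi}
Let $0<\varepsilon\le1/2$ and let $D\ge B\log^2(m/\varepsilon)$ be an integer. Suppose that any $D$ or fewer bits of a random binary vector are independent and uniform. Then every DNF formula with at most $m$ terms accepts this vector and a uniform vector with probabilities that differ by at most $\varepsilon$.
\end{Lemma}

\section{Dense Point Sets in Linear Codes}

In this section, we attach to $C$ a set of many points in a space of small dimension, such that small subsets have large rank. A related passage from large distance to dense minors appears in \cite{dhkmu}.

Fix an information set $I\subset[n]$ and take $G$ systematic on $I$. We index the rows of $G$ by $I$, so that $g_j\in\F^I$ for all $j$, and $g_i$ is the $i$-th unit vector for $i\in I$. Given $J\subseteq[n]$, let $a_i\in\F^J$ be the restriction of the $i$-th row of $G$ to $J$. For $A\subseteq I$, let $\rk A$ be the rank of $(a_i)_{i\in A}$. Then $|A|-\rk A$ is the dimension of the subcode
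\[
C(A,J)=\{\mathbf c\in C:\ \mathbf c\text{ vanishes on }J\cup(I\setminus A)\}.
\]

\begin{Lemma}\label{sample}
{\rm(i)} Let $1\le v\le k/2$ and $L=\log(2k/v)$. There is a set $J$ with $|J|\le 4vLn/d_v$ such that $\rk A>v$ for all $A\subseteq I$ with $|A|\ge2v$.\\
{\rm(ii)} Let $D$ be a positive integer. There is a set $J$ with $|J|\le 2Dn(\log n)/d$ such that $\rk A=|A|$ for all $A\subseteq I$ with $|A|\le D$.
\end{Lemma}
\begin{proof}
In both parts, $J$ is formed by $t$ independent uniform samples from $[n]$.

(i) Let $t=\lceil3vLn/d_v\rceil\le4vLn/d_v$, and fix $A$ with $|A|=2v$. Expose the samples one at a time. Let $Y$ be the cardinality of the current subcode $C(A,J)$ if its dimension is at least $v$, and let $Y=0$ otherwise. Initially $Y=2^{2v}$. While $Y\ne0$, the subcode has support size at least $d_v$, so the next sample halves it with probability at least $d_v/n$. Thus each sample multiplies the expectation of $Y$ by at most $1-d_v/(2n)$. By Markov's inequality,
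\[
\Pr[\rk A\le v]\le 2^ve^{-td_v/(2n)}\le2^ve^{-3vL/2}\le2^{v-2vL}.
\]
There are at most $(ek/(2v))^{2v}=(e/4)^{2v}2^{2vL}$ sets $A$ of size $2v$. Hence the probability that one of them has rank at most $v$ is at most $(e^2/8)^v<1$.

(ii) Let $t=\lceil Dn(\log n)/d\rceil$. Fewer than $n^D$ non-zero codewords have weight at most $D$ on $I$. Each vanishes on $J$ with probability at most $e^{-td/n}\le n^{-D}$. So for some $J$ none of them does.
\end{proof}

For $U\subseteq I$, let $\pi:\F^I\to\F^U$ be the restriction map, and define
\begin{equation}\label{W}
W=\operatorname{span}\{\pi(g_j):j\in J\}\subseteq\F^U .
\end{equation}
The code $W$ is the row space of the matrix with columns $a_i$, $i\in U$. Therefore its projection onto a set $A\subseteq U$ has dimension $\rk A$. Part (iii) of the next lemma adapts Karger's method of counting small cuts by a tree packing \cite{karger}; see \cite{kps} for a related count in linear codes.

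\begin{Lemma}\label{dense}
Let $1\le v\le k$, and suppose that
\begin{equation}\label{hyp}
k\,d_v\ge80\,v\,n\log^2(2k/v).
\end{equation}
Then there are $J\subseteq[n]$ and $U\subseteq I\setminus J$ such that the code $W$ of {\rm(\ref{W})} and a uniformly random word $Z\in W$ have the following properties.\\
{\rm(i)} $\Pr[A\subseteq Z]\le2^{-v-1}$ for every $A\subseteq U$ with $|A|\ge2v$.\\
{\rm(ii)} $\Pr[\,|Z|\ge2v\,]\ge1/3$.\\
{\rm(iii)} Every coset of $W$ has at most $2^{v/2+1}$ words of weight at most $4v$.
\end{Lemma}
\begin{proof}
Put $L=\log(2k/v)\ge1$ and $K=\lceil16L\rceil$. By (\ref{hyp}) we have $k\ge80v$. Take $J$ from Lemma \ref{sample}(i), so that $|J|\le k/(20L)$. Since $K+1\le18L$,
\[
(K+1)|J|+2v\le\frac{9k}{10}+\frac k{40}\le k.
\]
As $\rk I\le|J|$, it follows that $U=I\setminus J$ satisfies
\begin{equation}\label{density}
|U|\ge K\rk U+2v.
\end{equation}
Let $U$ be an inclusion-minimal subset of $I\setminus J$ that satisfies (\ref{density}), and put $\rho=\rk U=\dim W$. Since $2v\le|U|\le k$, we have $v<\rho\le k/K$ and $|U|\ge16v$.

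(i) The projection of $Z$ onto $A$ is uniform in a space of dimension $\rk A\ge v+1$. So it is the all-one vector with probability at most $2^{-v-1}$.

(ii) Fewer than $v$ indices $i\in U$ have $a_i=0$, for otherwise $U$ would contain a set of size $2v$ and rank at most $v$. Every other coordinate of $Z$ is uniform. Hence
\[
\frac{|U|-v}{2}\le\mathbb E|Z|\le2v+|U|\Pr[\,|Z|\ge2v\,],
\]
and the probability is at least $1/2-5/32>1/3$.

(iii) By minimality, every proper subset $U'$ of $U$ has $|U'|<K\rk U'+2v$. Subtracting this from (\ref{density}) gives the hypothesis of Lemma \ref{packing}. So $U$ contains $K$ disjoint bases. Each is an information set of $W$, so a word of a given coset is determined by its restriction to any one of them.

Suppose that a coset has $M$ words of weight at most $4v$. Each of them has at most $8v/K$ ones on at least $K/2$ of the bases. Counting such pairs of a word and a base, and applying (\ref{binom}) with $m=k/K$, we obtain
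\[
\frac{MK}{2}\le K\sum_{i\le8v/K}\binom\rho i\le K\Big(\frac{ek}{8v}\Big)^{8v/K}\le K\,2^{8vL/K}\le K\,2^{v/2}.\qedhere
\]
\end{proof}

\section{BEC-Optimal Parity-Check Matrices}

In this section, we bound the size of complete matrices. By Lemma \ref{complete}, the lower bounds apply to BEC-optimal matrices.

\subsection{The Lower Bound}

We first show that the decoder can only form linear combinations from a short list that is fixed in advance.

\begin{Lemma}\label{chain}
For every generalized parity-check matrix $H$ of $C$ there is a set $F\subseteq\F^I$, with $0\in F$ and $|F|\le2|H|$, that has the following property. If the decoder recovers a position $z$ from a received set $S$, then there is a sequence $f_1,\ldots,f_s=g_z$ in which every term is $0$, or is $g_i$ for some $i\in S$, or belongs to $F$ and is the sum of two earlier terms.
\end{Lemma}
\begin{proof}
For $\mathbf x\in\ker H$, let $\mathbf x_I$ be its restriction to $I$. This vector ranges over all of $\F^I$. Say that a set $R$ of columns of $H$ has \emph{value} $f\in\F^I$ if
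\[
\sum_{j\in R}x_j=\langle\mathbf x_I,f\rangle\quad\text{for all }\mathbf x\in\ker H.
\]
A set has at most one value, and values add under symmetric difference. For $i\in[n]$, the set $\{i\}$ has value $g_i$. The support of a row has value $0$.

For a row with support $j_1<\cdots<j_b$, write $R_a=\{j_1,\ldots,j_a\}$. Put into $F$ the values of $\{j_a\}$ and of $R_a$, for $1\le a\le b$, whenever they exist. Doing this for all rows gives $|F|\le2|H|$. Since $k<n$, there is a non-zero row, so $0\in F$.

Begin the sequence with $0$ and the vectors $g_i$, $i\in S$. We extend it so that every variable known to the decoder has a value, and this value occurs in the sequence. Suppose that the row above is used to recover $j_a$, so that its other variables are known. Starting from $R_0=\emptyset$ and adding one known variable at a time, we append the values of $R_1,\ldots,R_{a-1}$. Starting from $R_b$, whose value is $0$, and removing one known variable at a time, we append the values of $R_{b-1},\ldots,R_a$. Finally we append the value of $\{j_a\}=R_{a-1}\triangle R_a$. Every new term lies in $F$ and is the sum of two earlier terms. We stop when $z$ is recovered.
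\end{proof}

The next proof follows the decoder until it reaches a combination of intermediate weight, as in width arguments for resolution \cite{bw}.

\begin{Theorem}\label{thm1}
Let $1\le v\le k$, and suppose that $k\,d_v\ge80\,v\,n\log^2(2k/v)$. Then every complete generalized parity-check matrix $H$ of $C$ satisfies
\[
|H|\ge\frac16\cdot2^{v/2}.
\]
\end{Theorem}
\begin{proof}
Take $J$, $U$ and $W$ from Lemma \ref{dense}, and $F$ from Lemma \ref{chain}. Define
\[
\mathcal A=\{A\subseteq U:\ 2v\le|A|\le4v,\ \ A\in\pi(f)+W\text{ for some }f\in F\}.
\]
By Lemma \ref{dense}(iii), $|\mathcal A|\le2^{v/2+1}|F|$. We claim that every word $Z\in W$ with $|Z|\ge2v$ contains a member of $\mathcal A$.

Since $W$ is a binary linear code, $Z$ is a disjoint union of inclusion-minimal non-zero words of $W$. Suppose first that all of these have weight at most $2v$. Take them one at a time until their union $A$ has size at least $2v$. Then $|A|\le4v$ and $A\in W=\pi(0)+W$, so $A\in\mathcal A$.

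Otherwise $Z$ contains a minimal non-zero word $Z_0\in W$ with $|Z_0|>2v$. Choose $z\in Z_0$, and consider the received set
\[
S=J\cup(I\setminus U)\cup(Z_0\setminus\{z\}).
\]
Some combination $f$ of the vectors $g_j$, $j\in J$, has $\pi(f)=Z_0$. The vector $f+\sum_{i\in Z_0}g_i$ is then supported on $I\setminus U$, so it is a combination of the vectors $g_i$, $i\in I\setminus U$. Hence $S$ determines $z$. Since $H$ is complete, Lemma \ref{chain} gives a sequence $f_1,\ldots,f_s=g_z$.

We attach to each term $f_l$ a set $A_l\subseteq Z_0\setminus\{z\}$ such that
\begin{equation}\label{coset}
A_l\in\pi(f_l)+W.
\end{equation}
To the term $0$ and to the terms $g_i$ with $i\in J\cup(I\setminus U)$ we attach $\emptyset$. To a term $g_i$ with $i\in Z_0\setminus\{z\}$ we attach $\{i\}$. To a sum of two earlier terms we attach the symmetric difference of their sets. Then (\ref{coset}) holds by induction.

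For $l=s$, (\ref{coset}) says that $A_s\cup\{z\}$ is a word of $W$. It is non-zero and contained in $Z_0$, so it equals $Z_0$. Thus $|A_s|\ge2v$. Let $l$ be the first index with $|A_l|\ge2v$. Since $2v\ge2$, the term $f_l$ was formed as a sum. Hence $f_l\in F$ and $|A_l|<4v$. So $A_l\in\mathcal A$, and the claim is proved.

Now let $Z\in W$ be uniformly random. By the claim and parts (i) and (ii) of Lemma \ref{dense},
\[
\frac13\le\sum_{A\in\mathcal A}\Pr[A\subseteq Z]\le2^{v/2+1}|F|\cdot2^{-v-1}\le2|H|\cdot2^{-v/2}.\qedhere
\]
\end{proof}

\begin{Theorem}\label{thm2}
Let $C$ be any binary $[n,k,d]$ linear code with $0<k<n$. Every complete generalized parity-check matrix $H$ of $C$ satisfies
\[
|H|\ge\frac19\cdot2^{\,c\,kd/(n\log^2(2n/d))},\qquad c=2^{-16}.
\]
The number of rows of a BEC-optimal parity-check matrix of $C$ is at least $1/n$ times this bound.
\end{Theorem}
\begin{proof}
Put $\ell=\log(2n/d)\ge1$, $x=kd/(2^{15}n\ell^2)$ and $v=\lfloor x\rfloor$. We have to show that $|H|\ge2^{x/2}/9$. If $v=0$, this follows from $|H|\ge1$. Otherwise $v\ge x/2$, so $2k/v\le2^{16}\ell^22^\ell$. Using $2\log\ell\le3(\ell-1)$, we get $\log(2k/v)\le13+4\ell\le17\ell$. Therefore
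\[
80\,v\,n\log^2(2k/v)\le\frac{80\cdot17^2}{2^{15}}\,kd\le k\,d_v .
\]
Theorem \ref{thm1} gives $|H|\ge2^{(x-1)/2}/6\ge2^{x/2}/9$. The last statement follows from Lemma \ref{complete}, since each row has at most $n$ non-zero entries.
\end{proof}

\begin{Remark}
If a family of codes has complete matrices of size $n^{O(1)}$, then $kd/n=O(\log^3n)$ by Theorem $\ref{thm2}$. At constant rate this forces $d=O(\log^3n)$. At constant relative distance the same theorem forces $k=O(\log n)$, and the Simplex and first order Reed-Muller codes attain this order.
\end{Remark}

\subsection{Tightness of the Exponent}

No lower bound in terms of $n$, $k$ and $d$ can have an exponent of larger order than $kd/n+\log n$, even without hidden variables.

\begin{Theorem}\label{thm3}
Let $1\le k,d\le n/40$. There is a binary linear code of length $n$, dimension at least $k$ and minimum distance at least $d$ that has a parity-check matrix $H$ with $T^{(H)}(x)=T^*(x)$ and $|H|\le4n\cdot2^{20kd/n}$.
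\end{Theorem}
\begin{proof}
Let $\kappa=\lceil20kd/n\rceil\le k$. By the Gilbert-Varshamov bound there is a $[2\kappa,\kappa]$ code $C_0$ of minimum distance at least $\kappa/5$. Repeat each coordinate $\lceil5d/\kappa\rceil$ times, and take the direct sum of $\lceil k/\kappa\rceil$ copies of the result. This code has dimension at least $k$ and distance at least $d$. Its length is at most
\[
\Big(\frac k\kappa+1\Big)(10d+2\kappa)\le\frac n2+4k+10d\le n.
\]
Pad it with zero coordinates to length $n$.

In each summand, place all non-zero words of $C_0^\perp$ on the first copies of the coordinates. Join every further copy to its first copy by a row of weight $2$, and give every padded coordinate a row of weight $1$. The decoder passes the received values to the first copies, decodes $C_0$ optimally, and passes the results back. So $H$ is complete, and Lemma \ref{complete} applies. Finally, $|H|\le n(2^\kappa+2)\le4n\cdot2^{20kd/n}$.
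\end{proof}

\subsection{Some Families of Codes}

\begin{Theorem}\label{thm4}
For all $R,\delta>0$ there is $\gamma>0$ such that the following holds for all large $n$. If $k\ge Rn$ and $d\ge\delta n$, then a BEC-optimal parity-check matrix of $C$ has between $2^{\gamma n}$ and $2^{n-k}$ rows, and one of its rows has weight at least $\gamma n$. Every complete generalized parity-check matrix of $C$ has size at least $2^{\gamma n}$.
\end{Theorem}
\begin{proof}
The upper bound is given by $H^*$, and the lower bounds on the number of rows and on the size follow from Theorem \ref{thm2}. The rows of a BEC-optimal matrix are distinct. By (\ref{binom}), at most $(e/\beta)^{\beta n}$ vectors have weight at most $\beta n$, and for a small constant $\beta>0$ this is less than the number of rows. It remains to decrease $\gamma$ to at most $\beta$.
\end{proof}

\begin{Example}
{\rm Random regular LDPC codes of positive design rate and column weight at least $3$ have linear minimum distance with high probability \cite{gallager}. So their BEC-optimal matrices have $2^{\Theta(n)}$ rows. A few light codewords do not change this conclusion. Suppose that a code of constant rate has a subcode of codimension $o(n)$ and minimum distance $\delta n$. Every subcode of linear dimension meets it non-trivially, so $d_v\ge\delta n$ for $v=\lfloor\beta n\rfloor$ and large $n$. Theorem \ref{thm1} then applies when $\beta>0$ is a small constant.}
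\end{Example}

\begin{Example}
{\rm A narrow-sense BCH code of length $n=2^m-1$ has $d\ge2(n-k)/m$. If the rate is bounded away from $0$ and $1$, every complete generalized parity-check matrix has size $2^{\Omega(n/(\log n\,(\log\log n)^2))}$.}
\end{Example}

\begin{Example}
{\rm The finite geometry LDPC code of $PG(2,2^s)$ has $n=4^s+2^s+1$, $k=n-3^s-1$ and $d=2^s+2$ \cite{klf}. Every complete generalized parity-check matrix of this code has size $2^{\Omega(\sqrt n/\log^2n)}$.}
\end{Example}

\section{Arbitrary Factor Graphs}

In this section, the hidden variables and the constraints need not be linear. We first prove a lower bound for monotone circuits and then transfer it to factor graphs.

\subsection{Monotone Circuits}

A \emph{monotone circuit} consists of AND and OR gates of fan-in two, applied to variables and constants. Its size is the number of gates. For $z\in[n]$, let $\Phi_z$ be the monotone function of $S\subseteq[n]\setminus\{z\}$ that equals $1$ if $S$ determines $z$.

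We use Razborov's approximation method with robust sunflowers, as developed in \cite{ckr,cfmsy}. The new point is that every code supplies the two distributions that the method needs.

\begin{Theorem}\label{thm5}
There is an absolute constant $c'$ with the following property. If $w$ is a positive integer and $kd\ge c'nw^3\log^4n$, then for some position $z$ every monotone circuit for $\Phi_z$ has size at least $4^w/2$.
\end{Theorem}
\begin{proof}
Put
\[
\varepsilon=n^{-4w},\qquad\lambda=B\log(2w/\varepsilon),\qquad D=\lceil B\log^2(n^{2w}/\varepsilon)\rceil .
\]
Then $\lambda=O(w\log n)$ and $D=O(w^2\log^2n)$. By Lemma \ref{sample}(ii), there is a set $J$ such that any $D+1$ or fewer of the vectors $a_i$ are linearly independent, and $|J|=O(w^2n(\log^3n)/d)$. If $c'$ is large enough, then $|J|\le k/(16\lambda)$. Let $V=I\setminus J$, so that $|V|\ge k/2$.

We first choose $z$. Let $E$ contain each element of $V$ independently with probability $p=1/(4\lambda)$. Call $i\in V$ \emph{free} if $a_i$ is not in the span of $\{a_j:j\in E\setminus\{i\}\}$. This event is independent of the event $i\in E$. The free elements of $E$ give linearly independent vectors, so there are at most $|J|$ of them. Taking expectations gives $p\sum_{i\in V}\Pr[i\text{ is free}]\le|J|$. Hence some $z\in V$ is free with probability at most $|J|/(p|V|)\le1/2$.

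For $X\subseteq V\setminus\{z\}$, let $\varphi(X)=1$ if $a_z$ is in the span of $\{a_j:j\in X\}$, and let $\varphi(X)=0$ otherwise. Then $\varphi(X)=1$ if and only if some codeword of $C(X\cup\{z\},J)$ is non-zero at $z$. That is,
\[
\varphi(X)=1-\Phi_z\big(J\cup(V\setminus(X\cup\{z\}))\big).
\]
Take a monotone circuit of size $s$ for $\Phi_z$. Fix its inputs outside $V$ as in this formula, and then exchange AND with OR and $0$ with $1$. The result is a monotone circuit of size $s$ for $\varphi$.

We test this circuit on two random inputs. The first is $X_1=E\setminus\{z\}$, for which $\Pr[\varphi(X_1)=1]\ge1/2$. For the second, choose $y\in\F^J$ uniformly subject to $\langle y,a_z\rangle=1$, and let
\[
X_0=\{i\in V\setminus\{z\}:\langle y,a_i\rangle=0\}.
\]
Then $\varphi(X_0)=0$ always. By the choice of $J$, any $D$ or fewer bits of $X_0$ are independent and uniform.

A family of sets \emph{accepts} $X$ if one of its members is contained in $X$. An \emph{approximator} is a family of sets of size at most $w$ that has at most $\lambda^l$ members of size $l$ for every $l$. Variables and constants are represented exactly by approximators. At a gate we combine the approximators of the two inputs in three steps.

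(i) At an OR gate take the union of the two families. At an AND gate take all unions of a member of one with a member of the other. Keep only the minimal sets. This step makes no error, and all sets have size at most $2w$.

(ii) While there are more than $\lambda^l$ members of some size $l\ge1$, add the set $Q$ given by Lemma \ref{sunflower}, and again keep only the minimal sets. The set $Q$ is a proper subset of a minimal member, so it was not accepted before, and it stays accepted during this step. Hence at most $n^{2w}$ sets are added. Adding $Q$ changes the answer on $X_0$ only if $X_0$ contains none of the sets $A\setminus Q$ of Lemma \ref{sunflower}. There are at most $n^{2w}$ such sets, so by Lemmas \ref{sunflower} and \ref{bazzi} this has probability at most $2\varepsilon$. Thus this step only turns rejections into acceptances, and it does so on $X_0$ with probability at most $2\varepsilon n^{2w}\le2\cdot4^{-w}$.

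(iii) Delete the members of size greater than $w$. This step only turns acceptances into rejections, and it does so on $X_1$ with probability at most $\sum_{l>w}(\lambda p)^l=4^{-w}/3$.

Let $\mathcal B$ be the approximator at the output. Since the gates are monotone, a false acceptance by $\mathcal B$ requires an error in step (ii) at some gate, and a false rejection requires an error in step (iii). If $\emptyset\in\mathcal B$, then $\mathcal B$ always accepts $X_0$, so $2s\cdot4^{-w}\ge1$. If $\emptyset\notin\mathcal B$, then $\mathcal B$ accepts $X_1$ with probability at most $\sum_{l\ge1}(\lambda p)^l=1/3$, so $s\cdot4^{-w}/3\ge1/2-1/3$. In both cases $s\ge4^w/2$.
\end{proof}

\subsection{Factor Graphs}

A \emph{factor graph} for $C$ has variables over arbitrary finite alphabets, $n$ of which are the code bits. Each constraint is a table of allowed tuples on some of the variables, and the assignments that satisfy all constraints project onto $C$. The \emph{size} $N$ is the total number of table entries plus the sum of the alphabet sizes.

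On the BEC, the decoder first deletes, at each received position, the value that was not received. It then repeatedly deletes a value of a variable if, in some table on that variable, every tuple that uses this value contains a deleted value. By induction on the messages, every value to which the sum-product algorithm assigns probability zero is deleted in this way. The graph is \emph{complete} if the wrong value is always deleted at every determined position. The reduction in the next proof is the standard one from \cite{bknw,gk}.

\begin{Theorem}\label{thm6}
Every complete factor graph for a binary $[n,k,d]$ linear code with $0<k<n$ has size
\[
N\ge\frac13\cdot2^w,\qquad\text{where }\ w=\Big\lfloor\Big(\frac{kd}{c'n\log^4n}\Big)^{1/3}\Big\rfloor .
\]
\end{Theorem}
\begin{proof}
We may assume that $w\ge1$. Let the zero codeword be sent, so that the value $1$ of bit $i$ is deleted at the start if $i\in S$. A value that is missing from a table on its variable is always deleted, and we treat this as a constant.

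One parallel round of deletions is computed by a monotone circuit. For each tuple, take the OR of the deletion indicators of its entries. For each value in each table, take the AND over the tuples that use it. For each value, take the OR of these results and its old indicator. Each of the three layers needs at most one gate per table entry, so a round needs at most $3N$ gates.

The process is stable after $N$ rounds. It never deletes a value used by a satisfying assignment that agrees with the received bits. By completeness, the value $1$ of bit $z$ is therefore deleted if and only if $S$ determines $z$. So every $\Phi_z$ has a monotone circuit of size at most $3N^2$, and Theorem \ref{thm5} gives $3N^2\ge4^w/2$.
\end{proof}

\begin{Remark}
If $kd/n\ge n^\alpha$ for a fixed $\alpha>0$, then by Theorem $\ref{thm6}$ the sum-product algorithm cannot compute the exact bit probabilities for all erasure patterns on any factor graph of size below $2^{n^{\alpha/3-o(1)}}$. We have not tried to optimize the exponent $1/3$.
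\end{Remark}

\section{Conclusions}

We have shown that the cost of optimal iterative decoding on the BEC is at least exponential in $kd/n$, up to a factor $\log^2(2n/d)$ in the exponent, and that there are codes for which it is no larger. The lower bound holds for every binary linear code and allows hidden variables. Hence the small BEC-optimal matrices of \cite{jxf} have no counterpart for good LDPC codes, for BCH codes of constant rate, or for any other family of constant rate and polynomial minimum distance. Nonlinear factor graphs for these families are also of size exponential in a power of $n$.

Three questions remain open. The first is whether the logarithmic factor in Theorem \ref{thm2} can be removed. The second is whether Theorem \ref{thm6} holds without the cube root. The third concerns a weaker notion of optimality \cite{wa,zhu}, in which the decoder has to succeed only when the whole codeword is determined. Our proofs use erasure patterns in which just some of the bits are determined, so they do not cover that notion.

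\end{document}
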